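\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}
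\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Magnetic stabilization: a short proof]{A Short Proof of Magnetic Stabilization for the 3D Inviscid Non-Isentropic MHD Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu, Xu and Zhai proved global existence and algebraic decay for the inviscid, heat-conductive, resistive compressible MHD equations on $\T^3$ near a constant magnetic field that is Diophantine with exponent $r$. We give a short proof of their theorem. It combines the classical energy estimate for symmetrizable systems with one $L^2$ estimate for the linearized equations, in which the whole nonlinearity is a source term absorbed by interpolation. The proof also lowers the required regularity from $H^N$ with $N\ge 4r+7$ to $N>2r+6$, and it gives faster decay when $N>4r+7$.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

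The purpose of this paper is to give a short proof of a theorem of Wu, Xu and Zhai \cite{WXZ} on the stabilization of an inviscid gas by a magnetic field. The gas fills the torus $\T^3=\R^3/\Z^3$ and obeys the magnetohydrodynamic (MHD) equations
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\partial_t\rho+\Div(\rho\uu)=0,\\
&\rho(\partial_t\uu+\uu\cdot\nabla\uu)+\nabla P=(\nabla\times\bb)\times\bb,\\
&c_\nu\rho(\partial_t\vartheta+\uu\cdot\nabla\vartheta)-\kappa\Delta\vartheta+P\Div\uu=\sigma|\nabla\times\bb|^2,\\
&\partial_t\bb-\sigma\Delta\bb+\uu\cdot\nabla\bb-\bb\cdot\nabla\uu+\bb\Div\uu=0,\\
&\Div\bb=0.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho>0$, the velocity $\uu$, the temperature $\vartheta>0$ and the magnetic field $\bb$. The pressure is $P=R\rho\vartheta$, and $R,c_\nu,\kappa,\sigma$ are arbitrary positive constants.

Neither $\rho$ nor $\uu$ is diffused in \eqref{mhd}, and smooth solutions of the compressible Euler equations can break down in finite time \cite{Sid}. The stability studied here comes from a constant background field $\nn\in\R^3$ with the Diophantine property
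\begin{equation}\label{dio}
|\nn\cdot\kk|\ge c_0|\kk|^{-r}\quad\text{for all }\kk\in\Z^3\setminus\{\mathbf 0\},
\end{equation}
where $c_0>0$ and $r>2$. Almost every $\nn$ has this property.

Chen, Zhang and Zhou \cite{CZZ} brought \eqref{dio} into the study of incompressible MHD with only one of viscosity and resistivity, working in $H^N$ with $N\ge4r+7$. For the same equations, Xie, Jiu and Liu \cite{XJL} reached $N>3r+3$ and obtained the decay exponent that appears in \eqref{decay} below. Bie, Fang and Zhou \cite{BFZ} then used spectral analysis to treat integers $N>2r+\frac{11}2$ in the 3D inviscid case. Viscous compressible flows were studied in \cite{WZ,JLX,QSWX}, and damped ones in \cite{QWXZ}. For the inviscid system \eqref{mhd}, global solutions were constructed by Wang and Xin \cite{WX} in a strip and by Wu, Xu and Zhai \cite{WXZ} on $\T^3$. Li and Qiao \cite{LQ} later settled the isentropic problem on $\T^3$ with three tiers of energies. We know of no proof of the theorem of \cite{WXZ} other than the original one.

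We write
\[
a=\rho-1,\qquad \theta=\vartheta-1,\qquad \BB=\bb-\nn,\qquad U=(a,\uu,\theta,\BB),\qquad \ww=(\theta,\BB),
\]
so that $\ww$ collects the diffused unknowns. The evolution equations in \eqref{mhd} become
\begin{equation}\label{pert}
\left\{\begin{aligned}
&(\partial_t+\uu\cdot\nabla)a+\rho\Div\uu=0,\\
&(\partial_t+\uu\cdot\nabla)\uu+\frac{R\vartheta}{\rho}\nabla a+R\nabla\theta
+\frac1\rho\Big(\sum_{i}b_i\nabla B_i-\bb\cdot\nabla\BB\Big)=0,\\
&(\partial_t+\uu\cdot\nabla)\theta+\frac{R\vartheta}{c_\nu}\Div\uu
=\frac{\kappa\Delta\theta+\sigma|\nabla\times\BB|^2}{c_\nu\rho},\\
&(\partial_t+\uu\cdot\nabla)\BB+\bb\Div\uu-\bb\cdot\nabla\uu=\sigma\Delta\BB.
\end{aligned}\right.
\end{equation}
As in \cite{WXZ}, the initial value $U_0$ is required to satisfy
\begin{equation}\label{data}
\begin{gathered}
\Div\BB_0=0,\qquad \int_{\T^3}a_0\,dx=0,\qquad \int_{\T^3}\rho_0\uu_0\,dx=\int_{\T^3}\BB_0\,dx=0,\\
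\int_{\T^3}\Big(c_\nu\rho_0\theta_0+\frac12\rho_0|\uu_0|^2+\frac12|\BB_0|^2\Big)dx=0 .
\end{gathered}
\end{equation}
The function $d=\Div\BB$ solves $\partial_td+\Div(d\uu)=\sigma\Delta d$ and therefore stays zero. Thus \eqref{pert} is equivalent to \eqref{mhd} for such data.

\begin{theorem}\label{main}
Let $\nn$ satisfy \eqref{dio} and let $N>2r+6$ be a real number. There are constants $\varepsilon,C>0$ with the following property. If $U_0\in H^N(\T^3)$ satisfies \eqref{data} and $\norm{U_0}{H^N}\le\varepsilon$, then \eqref{pert} has a unique global solution $U\in C([0,\infty);H^N)$ with $U(0)=U_0$. For all $t\ge0$ and $0\le\beta\le N$,
\begin{equation}\label{decay}
\norm{U(t)}{H^\beta}\le C\norm{U_0}{H^N}\,(1+t)^{-\frac{N-\beta}{2(r+1)}}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{WXZ}. That theorem takes $c_\nu=1$ and $N\ge4r+7$, and gives the decay exponent $\frac{3(N-\beta)}{2(N-r-4)}$ for $r+4\le\beta<N$. Since $N\ge 4r+7$ means $N-r-4\ge3(r+1)$, we have
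\[
\frac{N-\beta}{2(r+1)}\ge\frac{3(N-\beta)}{2(N-r-4)},
\]
with strict inequality when $N>4r+7$. Positive upper and lower bounds for $\rho_0$ and $\vartheta_0$ follow from the smallness of $U_0$, so we do not assume them.
\end{remark}

We now describe the proof. The system \eqref{pert} has a diagonal symmetrizer, so the $H^N$ norm stays under control as long as $\int\norm{U}{H^4}\,dt$ does. The difficulty is to prove enough decay to bound this integral. In \cite{WXZ} the decay is obtained in $H^{r+4}$. This takes an entropy identity, Poincar\'e inequalities with weight $\rho$, a nonlinear energy estimate in $H^{r+4}$, and three more nonlinear estimates for $\nabla a$, $\nn\cdot\nabla\uu$ and $\Div\uu$ in $H^{r+3}$.

We prove the decay in $L^2$ instead, and measure the dissipation in the negative norm $H^{-r-1}$. The linearized system has a quadratic Lyapunov functional $\cE\approx\norm{U}{L^2}^2$ with constant coefficients. If all nonlinear terms are regarded as a source in $L^2$, then
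\[
\frac{d}{dt}\cE+c\norm{U}{H^{-r-1}}^2\le C\norm{U}{L^2}\norm{U}{H^2}^2 .
\]
The right-hand side loses derivatives, but this does no harm, because
\begin{equation}\label{key}
\norm{U}{L^2}\norm{U}{H^2}^2\le\norm{U}{H^{2r+6}}\norm{U}{H^{-r-1}}^2
\end{equation}
and the first factor on the right is small. The decay estimate therefore needs no commutators, no nonlinear cancellations and no energy of intermediate order.

Several ingredients are borrowed. Symmetrizers and compensating cross terms are classical for hyperbolic--parabolic systems \cite{Kaw,SK}, and a symmetrized energy is used for the isentropic problem in \cite{LQ}. Our cross terms are those of \cite{WXZ}, regrouped and moved from $H^{r+3}$ to $H^{-1}$. The observation that heat conduction damps $\Div\uu$ is due to \cite{WX,WXZ}. Interpolation against a bounded top norm, followed by Gr\"onwall's inequality, is the scheme of \cite{CZZ,WXZ,XJL}. Our contribution is to reduce the whole decay estimate to a linear computation by means of \eqref{key}.

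Section \ref{sec:high} contains the $H^N$ estimate, Section \ref{sec:diss} constructs $\cE$, and Section \ref{sec:proof} proves Theorem \ref{main}. Local existence is classical, and a proof in the form we need is recalled in the appendix.

\section{High-order energy estimates}\label{sec:high}

In this section we bound the $H^N$ norm in terms of $\int\norm{U}{H^4}\,dt$. We write $\Lambda=(1-\Delta)^{1/2}$ and $\norm{f}{H^s}=\norm{\Lambda^sf}{L^2}$ for $s\in\R$, and $\ip{\cdot}{\cdot}$ is the $L^2$ inner product. Constants $c,C>0$ depend only on $N,\nn,c_0,r,R,c_\nu,\kappa,\sigma$. We use the standard product, commutator and composition estimates.

\begin{lemma}[{\cite{KP}, \cite[Chapter 3]{Tay}}]\label{calc}
Let $s\ge1$. On $\T^3$,
\begin{align*}
\norm{fh}{H^s}&\le C_s\big(\norm{f}{L^\infty}\norm{h}{H^s}+\norm{f}{H^s}\norm{h}{L^\infty}\big),\\
\norm{[\Lambda^s,f]h}{L^2}&\le C_s\big(\norm{\nabla f}{L^\infty}\norm{h}{H^{s-1}}+\norm{f}{H^s}\norm{h}{L^\infty}\big).
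\end{align*}
If $\Psi$ is smooth on the open unit ball of $\R^8$ and $\norm{U}{L^\infty}\le\frac12$, then $\norm{\Psi(U)-\Psi(0)}{H^s}\le C_{s,\Psi}\norm{U}{H^s}$.
\end{lemma}

Fix $\delta_*\in(0,1]$ such that $\norm{U}{H^N}\le\delta_*$ implies $\norm{U}{L^\infty}\le\frac12$. In this section and the next, $U$ is a solution of \eqref{pert} with
\begin{equation}\label{ansatz}
U\in C([0,T];H^N),\qquad \nabla\ww\in L^2(0,T;H^N),\qquad \sup_{0\le t\le T}\norm{U(t)}{H^N}\le\delta\le\delta_* .
\end{equation}
No constant depends on $T$ or $\delta$.

\begin{proposition}\label{high}
If \eqref{ansatz} holds, then for $0\le t\le T$,
\[
\norm{U(t)}{H^N}\le C\norm{U_0}{H^N}\exp\Big(C\int_0^t\norm{U(\tau)}{H^4}\,d\tau\Big).
\]
\end{proposition}

\begin{proof}
With summation over $j=1,2,3$, the system \eqref{pert} has the form
\begin{equation}\label{matrix}
\partial_tU+A_j(U)\partial_jU-D(U)\Delta U=Q,
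\end{equation}
where, in blocks of sizes $1,3,1,3$,
\[
D=\diag\Big(0,\,0,\,\frac{\kappa}{c_\nu\rho},\,\sigma I\Big),\qquad
Q=\Big(0,\,0,\,\frac{\sigma|\nabla\times\BB|^2}{c_\nu\rho},\,0\Big).
\]
The matrix $S=\diag(R\vartheta/\rho,\ \rho I,\ c_\nu\rho/\vartheta,\ I)$ is bounded and uniformly positive definite. For $\xi\in\R^3$ we read off from \eqref{pert} that
\[
\xi_jSA_j=(\uu\cdot\xi)S+
\begin{pmatrix}
0&R\vartheta\,\xi^{\top}&0&0\\
R\vartheta\,\xi&0&R\rho\,\xi&\xi\bb^{\top}-(\bb\cdot\xi)I\\
0&R\rho\,\xi^{\top}&0&0\\
0&\bb\xi^{\top}-(\bb\cdot\xi)I&0&0
\end{pmatrix}.
\]
Hence each $SA_j$ is symmetric. Also $SD=\diag(0,0,\kappa/\vartheta,\sigma I)$.

Let $V$ solve the linear system
\begin{equation}\label{linV}
\partial_tV+A_j(U)\partial_jV-D(U)\Delta V=g,
\end{equation}
and let $V_\ww$ denote its last four components. Pairing with $2SV$ and integrating by parts gives
\[
\frac{d}{dt}\ip{SV}{V}+2\ip{SD\,\partial_jV}{\partial_jV}
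=\ip{(\partial_tS+\partial_j(SA_j))V}{V}-2\ip{\partial_j(SD)\,\partial_jV}{V}+2\ip{Sg}{V}.
\]
By \eqref{matrix} and the embedding $H^4\subset W^{2,\infty}$, the matrices $\partial_tS$, $\partial_j(SA_j)$ and $\partial_j(SD)$ are bounded by $C\norm{U}{H^4}$. The last of them acts only on $V_\ww$. Young's inequality and $\norm{U}{H^4}\le1$ yield
\begin{equation}\label{linest}
\frac{d}{dt}\ip{SV}{V}+c\norm{\nabla V_\ww}{L^2}^2\le C\norm{U}{H^4}\norm{V}{L^2}^2+C\norm{g}{L^2}\norm{V}{L^2}.
\end{equation}
By the usual mollification (see the appendix), \eqref{linest} holds in time-integrated form whenever $V\in C([0,T];L^2)$ and $\nabla V_\ww,\,g\in L^2(0,T;L^2)$.

Now take $V=\Lambda^NU$. It solves \eqref{linV} with
\[
g=-[\Lambda^N,A_j(U)-A_j(0)]\partial_jU+[\Lambda^N,D(U)-D(0)]\Delta U+\Lambda^NQ .
\]
The second term involves $\Delta U$ only through $\Delta\theta$, and $Q$ is quadratic in $\nabla\BB$. Lemma \ref{calc} therefore gives
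\[
\norm{g}{L^2}\le C\norm{U}{H^4}\big(\norm{U}{H^N}+\norm{\nabla\ww}{H^N}\big).
\]
We insert this in \eqref{linest} and absorb $\norm{\nabla\ww}{H^N}=\norm{\nabla V_\ww}{L^2}$ by Young's inequality. The result is $\frac{d}{dt}\ip{SV}{V}\le C\norm{U}{H^4}\ip{SV}{V}$. Since $\ip{SV}{V}\approx\norm{U}{H^N}^2$, Gr\"onwall's inequality finishes the proof.
\end{proof}

\section{\texorpdfstring{The dissipation of $a$ and $\uu$}{The dissipation of a and u}}\label{sec:diss}

In this section we show that every component of $U$, including $a$ and $\uu$, is dissipated in $H^{-r-1}$. We use the interpolation inequality
\begin{equation}\label{interp}
\norm{f}{H^{(1-\lambda)s_0+\lambda s_1}}\le\norm{f}{H^{s_0}}^{1-\lambda}\norm{f}{H^{s_1}}^{\lambda},\qquad s_0,s_1\in\R,\quad 0\le\lambda\le1,
\end{equation}
which is H\"older's inequality for the Fourier coefficients.

\begin{proposition}\label{low}
There are $\delta_1\in(0,\delta_*]$ and a quadratic form $\cE$ with $c\norm{U}{L^2}^2\le\cE(U)\le C\norm{U}{L^2}^2$ such that, if \eqref{data} and \eqref{ansatz} hold with $\delta\le\delta_1$, then
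\begin{equation}\label{lyap}
\frac{d}{dt}\cE(U)+c\norm{U}{H^{-r-1}}^2\le0\qquad\text{on }[0,T].
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: linearization.} Put $\Gamma=\diag(c_\nu,I)$ and $K=\diag(\kappa,\sigma I)$. The linear coupling between $\uu$ and $\ww$ is given by the following operator and its adjoint:
\[
M\uu=(R\Div\uu,\ \nn\Div\uu-\nn\cdot\nabla\uu),\qquad
M^*\ww=-R\nabla\theta-\nabla(\nn\cdot\BB)+\nn\cdot\nabla\BB .
\]
Freezing the coefficients of \eqref{matrix} at $U=0$, we obtain
\begin{equation}\label{lin}
\partial_ta+\Div\uu=F_1,\qquad
\partial_t\uu+R\nabla a-M^*\ww=F_2,\qquad
\Gamma\partial_t\ww+M\uu-K\Delta\ww=\Gamma F_3,
\end{equation}
where
\[
F=(F_1,F_2,F_3)=-(A_j(U)-A_j(0))\partial_jU+(D(U)-D(0))\Delta U+Q.
\]
All we need to know about $F$ is that
\[
\norm{F}{L^2}\le C\big(\norm{U}{L^\infty}\norm{U}{H^2}+\norm{\nabla U}{L^4}^2\big)\le C\norm{U}{H^2}^2 .
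\]
Consequently, when a bounded quadratic form on $L^2$ is differentiated along \eqref{lin}, the contribution of $F$ is $O(\cR)$, where
\[
\cR=\norm{U}{L^2}\norm{U}{H^2}^2 .
\]

\emph{Step 2: the functional.} Let $\ip{f}{h}_{-1}=\ip{\Lambda^{-1}f}{\Lambda^{-1}h}$, and define
\[
E=R\norm{a}{L^2}^2+\norm{\uu}{L^2}^2+\ip{\Gamma\ww}{\ww},\qquad
G=\ip{\Gamma\ww}{M\uu}_{-1}+\frac{R^2}{2}\ip{\uu}{\nabla a}_{-1}.
\]
Both are bounded quadratic forms on $L^2$. Since $M$ commutes with $\Lambda$, \eqref{lin} gives
\begin{align*}
\frac{d}{dt}E&=-2\kappa\norm{\nabla\theta}{L^2}^2-2\sigma\norm{\nabla\BB}{L^2}^2+O(\cR),\\
\frac{d}{dt}\ip{\Gamma\ww}{M\uu}_{-1}&=-\norm{M\uu}{H^{-1}}^2+\ip{K\Delta\ww}{M\uu}_{-1}
+\ip{M^*\Gamma\ww}{M^*\ww-R\nabla a}_{-1}+O(\cR),\\
\frac{d}{dt}\ip{\uu}{\nabla a}_{-1}&=-R\norm{\nabla a}{H^{-1}}^2+\ip{M^*\ww}{\nabla a}_{-1}+\norm{\Div\uu}{H^{-1}}^2+O(\cR).
\end{align*}
The $H^{-1}$ norms of $K\Delta\ww$, $M^*\ww$ and $M^*\Gamma\ww$ are at most $C\norm{\nabla\ww}{L^2}$. Moreover $R^2\norm{\Div\uu}{H^{-1}}^2\le\norm{M\uu}{H^{-1}}^2$, because $R\Div\uu$ is the first component of $M\uu$. By Young's inequality,
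\[
\frac{d}{dt}G+\frac14\norm{M\uu}{H^{-1}}^2+\frac{R^3}{4}\norm{\nabla a}{H^{-1}}^2\le C\norm{\nabla\ww}{L^2}^2+C\cR .
\]
Set $\cE=E+\eta G$ with a small fixed $\eta>0$. Then $\cE\approx\norm{U}{L^2}^2$ and
\begin{equation}\label{ED}
\frac{d}{dt}\cE+c\,\cD\le C\cR,\qquad
\cD=\norm{\nabla\ww}{L^2}^2+\norm{M\uu}{H^{-1}}^2+\norm{\nabla a}{H^{-1}}^2 .
\end{equation}

\emph{Step 3: coercivity.} We claim that
\begin{equation}\label{coer}
\norm{U}{H^{-r-1}}^2\le C\cD+C\cR .
\end{equation}
Let a bar denote the mean over $\T^3$. The components of $\nn\cdot\nabla\uu$ are constant linear combinations of those of $M\uu$. So Plancherel's theorem and \eqref{dio} give
\[
\norm{\uu-\bar\uu}{H^{-r-1}}\le C\norm{\nn\cdot\nabla\uu}{H^{-1}}\le C\norm{M\uu}{H^{-1}} .
\]
Also $\norm{a-\bar a}{L^2}\le C\norm{\nabla a}{H^{-1}}$ and $\norm{\ww-\bar\ww}{L^2}\le C\norm{\nabla\ww}{L^2}$. Thus $\norm{U-\bar U}{H^{-r-1}}^2\le C\cD$.

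To bound $\bar U$ we use the conservation laws of \eqref{mhd}. The equations for $\rho$, $\rho\uu$ and $\bb$ can be written in divergence form, so the integrals of these quantities are constant. With $\jj=\nabla\times\bb$, the time derivatives of $\int c_\nu\rho\vartheta$, $\frac12\int\rho|\uu|^2$ and $\frac12\int|\bb|^2$ are
\[
\int\big(\sigma|\jj|^2-P\Div\uu\big),\qquad
\int\big(P\Div\uu+\uu\cdot(\jj\times\bb)\big),\qquad
-\int\big(\sigma|\jj|^2+\uu\cdot(\jj\times\bb)\big),
\]
and their sum is zero. Hence \eqref{data} holds at every time, that is,
\[
\bar a=0,\quad \bar\BB=0,\quad \bar\uu=-\int_{\T^3}a\uu\,dx,\quad
\bar\theta=-\int_{\T^3}\Big(a\theta+\frac{\rho|\uu|^2+|\BB|^2}{2c_\nu}\Big)dx .
\]
Therefore $|\bar U|^2\le C\norm{U}{L^2}^4\le C\cR$, which proves \eqref{coer}.

\emph{Step 4: absorption.} Apply \eqref{interp} with $s_0=-r-1$ and $s_1=2r+6$. The spaces $L^2$ and $H^2$ correspond to $\lambda_0=\frac{r+1}{3r+7}$ and $\lambda_2=\frac{r+3}{3r+7}$, and $\lambda_0+2\lambda_2=1$. This proves \eqref{key}, and so $\cR\le\delta\norm{U}{H^{-r-1}}^2$. By \eqref{ED} and \eqref{coer},
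\[
\frac{d}{dt}\cE+c\norm{U}{H^{-r-1}}^2\le C\cR\le C\delta\norm{U}{H^{-r-1}}^2 .
\]
For $\delta_1$ small enough, \eqref{lyap} follows.
\end{proof}

\section{\texorpdfstring{The proof of Theorem \ref{main}}{The proof of Theorem 1.1}}\label{sec:proof}

In this section we combine the two propositions with the classical local theory \cite{Kaw}, which we use in the following form.

\begin{lemma}\label{local}
There is $\delta_0>0$ such that, if $\norm{U_0}{H^N}\le\delta_0$, then \eqref{pert} has a solution $U\in C([0,1];H^N)$ with $U(0)=U_0$ and $\nabla\ww\in L^2(0,1;H^N)$. It is the only solution in $C([0,1];H^N)$ with this initial value.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that \eqref{ansatz} holds with $0<\delta\le\delta_1$. By \eqref{interp},
\[
\norm{U}{L^2}\le\norm{U}{H^{-r-1}}^{\frac{N}{N+r+1}}\;\delta^{\frac{r+1}{N+r+1}} .
\]
Proposition \ref{low} then shows that $y=\delta^{-2}\cE(U)$ satisfies
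\[
y'+c\,y^{1+\frac{r+1}{N}}\le0,\qquad 0\le y\le C .
\]
Hence $y(t)\le C(1+t)^{-N/(r+1)}$. Using \eqref{interp} again, we get for $0\le\beta\le N$ and $0\le t\le T$
\begin{equation}\label{dec}
\norm{U(t)}{H^\beta}\le\norm{U(t)}{L^2}^{1-\frac\beta N}\,\delta^{\frac\beta N}\le C\delta\,(1+t)^{-\frac{N-\beta}{2(r+1)}} .
\end{equation}
For $\beta=4$ the decay exponent is larger than $1$, since $N>2r+6$. Thus $\int_0^T\norm{U}{H^4}\,dt\le C$, and Proposition \ref{high} gives
\begin{equation}\label{close}
\sup_{0\le t\le T}\norm{U(t)}{H^N}\le C_1\norm{U_0}{H^N},
\end{equation}
with $C_1\ge1$ independent of $T$ and $\delta$.

We may assume $U_0\ne0$. Choose $\varepsilon=\min(\delta_0,\delta_1)/(2C_1)$ and $\delta=2C_1\norm{U_0}{H^N}$. Suppose that the solution has been constructed on $[0,m]$ with $\norm{U}{H^N}\le\delta/2$, as is the case for $m=0$. Lemma \ref{local} extends it uniquely to $[0,m+1]$. Its $H^N$ norm cannot reach $\delta$ there: at the first time $T$ at which it did, \eqref{close} would bound it by $\delta/2$. So \eqref{ansatz} holds with $T=m+1$, and \eqref{close} gives $\norm{U}{H^N}\le\delta/2$ on $[0,m+1]$.

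By induction the solution is global and unique. The bound \eqref{dec} then holds for all $t\ge0$, and with our choice of $\delta$ it is \eqref{decay}.
\end{proof}

\appendix
\section{Local existence}

Lemma \ref{local} is usually stated on $\R^3$ and for integer $N$. For completeness we carry out the standard mollifier argument (compare \cite[Chapter 5]{Tay}) on $\T^3$ for real $N$. Let $J=J_\mu=e^{\mu\Delta}$ with $0<\mu\le1$. Friedrichs' lemma states that, for $f\in C^1$ and $v\in L^2$,
\[
\norm{[J,f]v}{H^1}+\norm{[J,f]\partial_jv}{L^2}\le C\norm{f}{C^1}\norm{v}{L^2},
\]
and that $[J,f]\partial_jv\to0$ in $L^2$ as $\mu\to0$.

Suppose that $V\in L^\infty_tL^2$ solves \eqref{linV}, with $V(0)\in L^2$ and $\nabla V_\ww,\,g\in L^2_tL^2$. Then $J_\mu V$ solves \eqref{linV} with the source
\[
J_\mu g-[J_\mu,A_j]\partial_jV+[J_\mu,D]\Delta V,
\]
which tends to $g$ in $L^2_tL^2$. Applying \eqref{linest} to $J_\mu V-J_{\mu'}V$ shows that $J_\mu V$ is Cauchy in $C_tL^2$. Hence $V\in C_tL^2$, and the integrated form of \eqref{linest} passes from $J_\mu V$ to $V$.

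\begin{proof}[Proof of Lemma \ref{local}]
Write \eqref{matrix} as $\partial_tU=\Phi(U)$. Solve the ordinary differential equation $\partial_tU^\mu=J\Phi(JU^\mu)$, $U^\mu(0)=U_0$, in the ball $\norm{U^\mu}{H^N}<\delta_*$. With $S=S(JU^\mu)$ and $V=\Lambda^NU^\mu$,
\[
\frac{d}{dt}\ip{SV}{V}=\ip{(\partial_tS)V}{V}+2\ip{SJV}{\Lambda^N\Phi(JU^\mu)}+2\ip{[J,S]V}{\Lambda^N\Phi(JU^\mu)} .
\]
The first two terms are estimated as in Proposition \ref{high}, with $JU^\mu$ in place of $U$. Their sum is at most $C\norm{V}{L^2}^2-c\norm{\nabla J\ww^\mu}{H^N}^2$. The third term is at most
\[
C\norm{V}{L^2}\norm{\Phi(JU^\mu)}{H^{N-1}}\le C\norm{V}{L^2}\big(\norm{V}{L^2}+\norm{\nabla J\ww^\mu}{H^N}\big).
\]
Thus $\frac{d}{dt}\ip{SV}{V}+c\norm{\nabla J\ww^\mu}{H^N}^2\le C\ip{SV}{V}$. For small $\delta_0$, all $U^\mu$ therefore exist on $[0,1]$ with $\norm{U^\mu}{H^N}\le\delta_*/2$, and $\partial_tU^\mu$ is bounded in $H^{N-2}$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,1];H^{N-1})$ to a solution $U\in L^\infty_tH^N$ with $\nabla\ww\in L^2_tH^N$. The paragraph before this proof, applied to $\Lambda^NU$, gives $U\in C([0,1];H^N)$.

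If $\tilde U\in C([0,1];H^N)$ is another solution with the same initial value, then $V=U-\tilde U$ solves \eqref{linV} with $\norm{g}{L^2}\le C_{\tilde U}(\norm{V}{L^2}+\norm{\nabla V_\ww}{L^2})$. By \eqref{linest} and Gr\"onwall's inequality, $V=0$.
\end{proof}

\end{document}
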